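\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ddc}{dd^c}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dw}{\mathbin{\dot\wedge}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\title{\bf Volumes of components of Lelong upper level sets in pseudoeffective classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

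\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a closed positive $(1,1)$-current in an arbitrary pseudoeffective class $\alpha$ on a compact K\"ahler manifold. We bound the components of the locus where $T$ is more singular than $\alpha$ forces it to be, with the best constant, by the loss of cohomology class of the non-pluripolar products of $T$. This extends a theorem of Su and Vu for nef classes, and sharpens it in that case. For big classes we also find the optimal exponents for components of smaller codimension, which answers a question of Vu.
\end{abstract}

\noindent\textbf{\textit{Keywords:}} Lelong number, non-pluripolar product, minimal multiplicity.

\noindent\textbf{\textit{Mathematics Subject Classification 2010:}} 32U15, 32Q15.

\section{Introduction}

This paper is about the size of the singular set of a closed positive $(1,1)$-current, measured by the mass that its non-pluripolar products lose. Su and Vu \cite{SV} gave an optimal estimate of this kind for currents in nef classes. Our purpose is to remove the nefness hypothesis without losing the optimal constant. We start with some notation.

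Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n$. A \emph{subvariety} is an irreducible analytic subset. If $V$ is a subvariety of dimension $l$, then $[V]$ is its current of integration, $\{V\}$ is its class, and $\vol(V):=\frac1{l!}\int_V\omega^l$. For classes in $H^{k,k}(X,\R)$, we write $\gamma\ge\gamma'$ if $\gamma-\gamma'$ contains a closed positive current, and we put $\|\gamma\|:=\int_X\gamma\wedge\omega^{n-k}$ for $\gamma\ge0$.

Let $T$ be a closed positive $(1,1)$-current, $\alpha$ its class, and $\nu(T,V)$ its generic Lelong number along $V$. Fix a subvariety $W$ of dimension $m$ with $\nu(T,W)=0$. Consider the subvarieties $V\subset W$ which are maximal for the property $\nu(T,V)>0$, and let $\cV_q(T,W)$ be the set of those of codimension $q$ in $W$. The main theorem of \cite{SV} says that, if $\alpha$ is nef and $1\le p\le m$, then
\begin{equation}\label{eq-SV}
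\sum_{V\in\cV_p(T,W)}\nu(T,V)^p\vol(V)\le\frac1{(m-p)!}\big\|\alpha^p\wedge\{W\}-\{\langle T^p\dw[W]\rangle\}\big\|.
\end{equation}
Here $\langle T^p\dw[W]\rangle$ is the non-pluripolar product relative to $[W]$, recalled in Section \ref{sec-products}.

When $\alpha$ is not nef, the class itself imposes singularities, which have to be discounted. For $\epsilon>0$, let $T_{\alpha,\epsilon}$ be a closed positive current with minimal singularities in $\alpha+\epsilon\{\omega\}$. The minimal multiplicity \cite{Bou} and the positive product along $V$ are
\[
\nu(\alpha,V):=\lim_{\epsilon\to0}\nu(T_{\alpha,\epsilon},V),\qquad
\langle\alpha^r\rangle_V:=\lim_{\epsilon\to0}\{\langle T_{\alpha,\epsilon}^r\dw[V]\rangle\}.
\]
Thus $\langle\alpha^0\rangle_V=\{V\}$, and $\langle\alpha^r\rangle:=\langle\alpha^r\rangle_X$ is the usual positive product \cite{BEGZ}.

We also need Lelong numbers on modifications. A \emph{divisor over $W$} is a prime divisor $E$ in a resolution of $W$. Its \emph{centre} $c(E)$ is its image in $W$. Denoting multiplier ideals by $\I(\cdot)$, we put
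\[
\nu_W(T,E):=\lim_{k\to\infty}\frac1k\ord_E\I(kT),\qquad \nu_W(\alpha,E):=\lim_{\epsilon\to0}\nu_W(T_{\alpha,\epsilon},E)\le\nu_W(T,E).
\]
For $W=X$, the first number is the generic Lelong number along $E$ of the pull-back of $T$, see \cite{BFJ}. For general $W$, this way of restricting singularities is that of the trace operator of Darvas and Xia \cite{DX}.

Call $c(E)$ an \emph{excess centre} if $\nu_W(T,E)>\nu_W(\alpha,E)$. A \emph{component of $T$ on $W$} is an excess centre which is maximal for inclusion. Let $\cC_q(T,W)$ be the set of components of codimension $q$ in $W$.

Given a subvariety $V\subsetneq W$, its \emph{Rees divisors} $E_i$ are the components of the exceptional divisor of the normalized blow-up of $W$ along $V$ which dominate $V$. Let $b_i$ be the order of the ideal of $V$ along $E_i$, and put
\[
\delta(T,V):=\min_i\frac{\nu_W(T,E_i)-\nu_W(\alpha,E_i)}{b_i}.
\]
For $W=X$, this is simply $\nu(T,V)-\nu(\alpha,V)$. Finally, $\mult_V(W)$ denotes the multiplicity of $W$ at a generic point of $V$. Our main result is the following.

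\begin{theorem}\label{th-main}
Let $T$ be a closed positive current in a pseudoeffective $(1,1)$-class $\alpha$, and let $W$ be a subvariety of dimension $m$ with $\nu(T,W)=0$. Then, for $1\le p\le m$,
\begin{equation}\label{eq-main}
\sum_{q=1}^p\ \sum_{V\in\cC_q(T,W)}\mult_V(W)\,\delta(T,V)^q\,\langle\alpha^{p-q}\rangle_V\ \le\ \langle\alpha^p\rangle_W-\{\langle T^p\dw[W]\rangle\}.
\end{equation}
\end{theorem}

We prove this for mixed products as well (Theorem \ref{th-mixed}). For no value of $q$ can the coefficient be increased, and equality can occur with $\nu(\alpha,V)$ arbitrarily large (Example \ref{ex-sharp}). For nef classes, our components are exactly those of \cite{SV}, and we obtain the following.

\begin{corollary}\label{cor-nef}
If moreover $\alpha$ is nef, then
\[
\sum_{q=1}^p\ \sum_{V\in\cV_q(T,W)}\mult_V(W)\,\nu(T,V)^q\,\alpha^{p-q}\wedge\{V\}\ \le\ \alpha^p\wedge\{W\}-\{\langle T^p\dw[W]\rangle\}.
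\]
\end{corollary}

To recover (\ref{eq-SV}), keep only the terms with $q=p$, discard the multiplicities and take masses. The case $W=X$ of Theorem \ref{th-main} gives the next statement, which extends \cite[Corollary 1.2]{SV} to all pseudoeffective classes.

\begin{corollary}\label{cor-X}
Let $T$ be a closed positive current in a pseudoeffective class $\alpha$, and let $1\le p\le n$. Then
\begin{equation}\label{eq-X}
\sum_V\big(\nu(T,V)-\nu(\alpha,V)\big)^p\,\{V\}\le\langle\alpha^p\rangle-\{\langle T^p\rangle\},
\end{equation}
where $V$ runs over $\cC_p(T,X)$, or over $\cV_p(T,X)$. If $p\le2$, one may also let $V$ run over the subvarieties of codimension $p$ which are maximal for the property $\nu(T,V)>\nu(\alpha,V)$.
\end{corollary}

One would like the last assertion to hold for all $p$, since it does not mention modifications. We show that it is false for every $p\ge3$, even for big classes on a fixed manifold and with any constant independent of $\alpha$ (Example \ref{ex-counter}). This is the reason for our definition of components. We do not know whether that assertion survives for big $\alpha$ with a constant depending on $\alpha$.

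The terms with $q<p$ in (\ref{eq-main}) may vanish, for instance when $\nu(\alpha,V)>0$. For big classes, the corresponding components are nevertheless controlled.

\begin{theorem}\label{th-big}
Let $\mathscr K$ be a compact subset of the big cone. There is a constant $C$ with the following property. Let $T$ be a closed positive current in a class $\alpha\in\mathscr K$, and put $\ell_r:=\|\langle\alpha^r\rangle-\{\langle T^r\rangle\}\|$. Then, for $1\le q<p\le n$,
\begin{align}
\sum_{V\in\cC_q(T,X)}\big(\nu(T,V)-\nu(\alpha,V)\big)^p\vol(V)&\le C\,\ell_p,\label{eq-big1}\\
\sum_{V\in\cC_q(T,X)}\big(\nu(T,V)-\nu(\alpha,V)\big)^q\vol(V)&\le\ell_q\le C\,\ell_p^{1/(p-q+1)}.\label{eq-big2}
\end{align}
The exponents $p$ and $1/(p-q+1)$ are optimal, already for big and nef classes.
\end{theorem}

For big and nef classes, Vu \cite[Theorem 1.1]{VuLoss} bounded the left-hand side of (\ref{eq-big2}), summed over $q\le p$, by $C\ell_p^{1/2^p}$, and asked for the optimal estimate. Theorem \ref{th-big} shows that it is $C\ell_p^{1/p}$, and that nefness is not needed.

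Let us mention the other work closest to ours. Inequality (\ref{eq-SV}) has its origin in Demailly's result for isolated singularities \cite[Corollary 7.6]{De92}, see also \cite{DoVu}. In big classes, Vu \cite{VuFull} and Su \cite{Su} showed that an excess of Lelong numbers prevents full mass, and gave estimates at one point when $p=n$. Xia \cite{Xia} bounded the loss of class from below by a sum over divisors, weighted by restricted volumes. He also obtained an explicit lower bound for the loss of volume in terms of one divisor over $X$, with a constant proportional to the volume of the less singular current.

We use a decomposition over divisors too. The main new point is a universal lower bound for the total contribution of all the divisors with a given centre (Theorem \ref{th-pair}). The second one is an approximation which keeps the components isolated (Lemma \ref{le-approx}). Unlike \cite{SV}, we use no density currents. We can resolve the singularities of $W$ because the contribution of $V$ is computed from the divisors lying over $V$.

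Section \ref{sec-div} deals with Lelong numbers along divisors and with the approximation lemma. Theorem \ref{th-main} and its corollaries are proved in Section \ref{sec-products}. Section \ref{sec-big} contains the proof of Theorem \ref{th-big} and the examples.

\section{Lelong numbers along divisors}\label{sec-div}

We normalize $\ddc$ so that $\ddc\log|z|$ is the Dirac mass on $\C$. If $\varphi$ is a local potential of $T$, then $\I(kT)$ consists of the holomorphic germs $h$ with $|h|^2e^{-2k\varphi}$ locally integrable.

A \emph{model} of $W$ is a holomorphic map $f:Y\to X$ from a compact K\"ahler manifold which is a projective modification of $W$. Divisors on different models are identified through strict transforms. For a coherent ideal $\mathfrak a\subset\mathcal O_X$ not vanishing identically on $W$, we denote by $\ord_E\mathfrak a$ the order of $\mathfrak a\cdot\mathcal O_Y$ along $E$. By Hironaka's theorem, any finitely many models are dominated by one on which any finitely many given ideals of this kind become principal.

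A quasi-psh function $\varphi$ has \emph{analytic singularities} of type $\mathfrak a^c$, where $c>0$ is rational, if locally $\varphi=c\log\max_i|h_i|+O(1)$ for generators $h_i$ of $\mathfrak a$. We then put $\ord_E\varphi:=c\ord_E\mathfrak a$. Such functions are stable under maxima and positive rational combinations, and $\ord_E\max(\varphi,\psi)=\min(\ord_E\varphi,\ord_E\psi)$. Every non-zero coherent ideal is the type of such a function, by a partition of unity (see \cite[Lemma 2.1]{DP}).

Let $S=\theta+\ddc\varphi\ge0$ have analytic singularities of type $\mathfrak a^c$, with $\varphi\not\equiv-\infty$ on $W$. On a model where $\mathfrak a$ is principal, we have
\begin{equation}\label{eq-decomp}
f^*S=\widehat S+[D_S],\qquad D_S:=\sum_{E\subset Y}(\ord_E\varphi)\,E,
\end{equation}
where $\widehat S$ is closed and positive with bounded local potentials.

\begin{theorem}[{\cite[Proposition 3.7 and its proof]{De92}}]\label{th-Dem}
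Let $T=\theta+\ddc\varphi_T$ be a closed positive current, with $\theta$ smooth. There are numbers $\epsilon_k\to0$ and $(\theta+\epsilon_k\omega)$-psh functions $\varphi_k\ge\varphi_T$ with analytic singularities of type $\I(kT)^{1/k}$, such that
\[
\nu(T,x)-n/k\le\nu(\varphi_k,x)\le\nu(T,x)\qquad\text{for every }x\in X.
\]
\end{theorem}

From now on $T\in\alpha$ and $\nu(T,W)=0$. Then $\varphi_k\not\equiv-\infty$ on $W$ for every $k$.

\begin{lemma}\label{le-basic}
Let $E$ be a divisor over $W$.
\begin{itemize}
\item[(i)] The limit $\nu_W(T,E)$ exists, is finite, and equals $\sup_k\ord_E\varphi_k$. As $\epsilon$ decreases to $0$, the number $\nu_W(T_{\alpha,\epsilon},E)$ increases and remains at most $\nu_W(T,E)$.
\item[(ii)] We have $\nu_W(T,E)>0$ if and only if $\nu(T,c(E))>0$.
\item[(iii)] If $E_i$ is a Rees divisor of $V$, then $\nu_W(T,E_i)\ge b_i\,\nu(T,V)$. If $W=X$, there is only one Rees divisor, $b_i=1$, and equality holds.
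\end{itemize}
\end{lemma}

\begin{proof}
We have $\I((k+l)T)\subset\I(kT)\I(lT)$ by \cite{DEL}. So $\ord_E\I(kT)$ is superadditive in $k$, and the limit is the supremum. It is finite because the currents $f^*(\theta+\epsilon_k\omega+\ddc\varphi_k)$ have bounded mass and dominate $(\ord_E\varphi_k)[E]$. The rest of (i) holds because, for $0<\epsilon'<\epsilon$, the potentials of $T$ and of $T_{\alpha,\epsilon'}$ are $(\theta+\epsilon\omega)$-psh, hence more singular than that of $T_{\alpha,\epsilon}$.

Next, $\ord_E\varphi_k>0$ if and only if $\nu(\varphi_k,c(E))>0$. Together with Theorem \ref{th-Dem}, this gives (ii). Finally, $k\nu(\varphi_k,V)$ is the order of vanishing of $\I(kT)$ at a generic point of $V$. Hence $\ord_{E_i}\varphi_k\ge b_i\nu(\varphi_k,V)$, with equality when $W=X$. Letting $k\to\infty$ gives (iii).
\end{proof}

\begin{definition}
A \emph{pair} $(S,S')$ consists of two closed positive currents $S=\theta+\ddc\varphi$ and $S'=\theta+\ddc\varphi'$ with analytic singularities, such that $\varphi\le\varphi'$ and $\varphi\not\equiv-\infty$ on $W$. A subvariety $V\subsetneq W$ is \emph{isolated} for the pair if $\ord_E\varphi=\ord_E\varphi'$ for every divisor $E$ over $W$ with $c(E)\supsetneq V$. The \emph{gap} of the pair along $V$ is the non-negative rational number
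\[
d(V):=\min_i\frac{\ord_{E_i}\varphi-\ord_{E_i}\varphi'}{b_i},
\]
where $E_i$ runs over the Rees divisors of $V$.
\end{definition}

Approximating $T$ and $T_{\alpha,\epsilon}$ separately need not give a pair for which the components are isolated. The remedy is to shrink the singularities of the first approximation slightly, and then to take a maximum.

\begin{lemma}\label{le-approx}
Let $\cW$ be a finite set of components of $T$ on $W$, and let $\eta>0$. There are $\epsilon\in(0,\eta)$ and a pair $(S,S')$ in the class $\alpha+\eta\{\omega\}$ such that:
\begin{itemize}
\item[(a)] $S$ is less singular than $T+\eta\omega$, and $S'$ is less singular than $T_{\alpha,\epsilon}+(\eta-\epsilon)\omega$;
\item[(b)] every $V\in\cW$ is isolated for $(S,S')$, and $d(V)\ge\delta(T,V)-\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $A>0$ with $\theta\ge-A\omega$. For a rational $\tau\in(0,1)$, the function $\varphi:=(1-\tau)\varphi_k$ is $(\theta+(\epsilon_k+A\tau)\omega)$-psh and is less singular than $\varphi_T$. Fix $k$ large and $\tau$ small, so that $\varphi$ is $(\theta+\eta\omega)$-psh and
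\begin{equation}\label{eq-close}
\ord_{E_i}\varphi\ge\nu_W(T,E_i)-\eta
\end{equation}
for every Rees divisor $E_i$ of every $V\in\cW$.

Take a model $Y_0$ on which $\I(kT)$ is principal. Let $\mathscr E$ be the finite set of prime divisors $E\subset Y_0$ such that $\ord_E\varphi>0$ and $c(E)$ strictly contains some $V\in\cW$. By maximality of the components, such a $c(E)$ is not an excess centre. Therefore
\[
\nu_W(\alpha,E)=\nu_W(T,E)\ge\ord_E\varphi_k>\ord_E\varphi\qquad(E\in\mathscr E).
\]
Take $\epsilon<\eta/2$ small, and then let $\psi$ be an approximant of $T_{\alpha,\epsilon}$ of large index, given by Theorem \ref{th-Dem}. Since $\mathscr E$ is finite, we can arrange that $\psi$ is $(\theta+\eta\omega)$-psh and that $\ord_E\psi\ge\ord_E\varphi$ for all $E\in\mathscr E$. Put $\varphi':=\max(\varphi,\psi)$, and let $S,S'$ be the currents in $\alpha+\eta\{\omega\}$ with potentials $\varphi,\varphi'$. Then (a) holds. We also have $\ord_{E_i}\varphi'\le\ord_{E_i}\psi\le\nu_W(\alpha,E_i)$. With (\ref{eq-close}), this gives $d(V)\ge\delta(T,V)-\eta$.

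Now let $E'$ be a divisor over $W$ with $c(E')\supsetneq V$ for some $V\in\cW$. We may assume that it lies on a model dominating $Y_0$ through a map $\pi$. If a prime divisor $E\subset Y_0$ satisfies $\ord_{E'}(\pi^*E)>0$, then $c(E)\supset c(E')\supsetneq V$. Hence
\[
\ord_{E'}\varphi=\sum_{E\in\mathscr E}\ord_E\varphi\cdot\ord_{E'}(\pi^*E)\le\sum_{E\in\mathscr E}\ord_E\psi\cdot\ord_{E'}(\pi^*E)\le\ord_{E'}\psi.
\]
The last inequality holds because the ideal $\mathfrak b$ of $\psi$ satisfies $\mathfrak b\cdot\mathcal O_{Y_0}\subset\mathcal O_{Y_0}(-\sum_{E\in\mathscr E}(\ord_E\mathfrak b)E)$. So $\ord_{E'}\varphi'=\ord_{E'}\varphi$, and $V$ is isolated.
\end{proof}

\section{Relative non-pluripolar products}\label{sec-products}

Let $R$ be a closed positive current of bi-dimension $(l,l)$, and let $T_1,\dots,T_r$, with $r\le l$, be closed positive $(1,1)$-currents with local potentials $u_j$. The relative non-pluripolar product $\langle T_1\wedge\dots\wedge T_r\dw R\rangle$ of \cite{VuRel} is the increasing limit of
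\[
\mathbf 1_{\bigcap_j\{u_j>-k\}}\bigwedge_j\ddc\max(u_j,-k)\wedge R
\]
as $k\to\infty$. It is a closed positive current, and it can only increase when a K\"ahler form is added to some $T_j$. For $R=[X]$, it is the product of \cite{BEGZ}. If the $T_j$ have analytic singularities, it is the trivial extension of the Bedford--Taylor product taken outside their poles.

\begin{theorem}[{\cite[Theorem 1.1]{VuRel}}]\label{th-mono}
If, for each $j$, the closed positive current $T_j'$ is cohomologous to $T_j$ and less singular than $T_j$, then
\[
\{\langle T_1\wedge\dots\wedge T_r\dw R\rangle\}\le\{\langle T'_1\wedge\dots\wedge T'_r\dw R\rangle\}.
\]
\end{theorem}

The cone of classes $\gamma\ge0$ is closed, and $\|\gamma\|>0$ for its non-zero elements. So monotone families of bounded mass in this cone converge. In particular, by Theorem \ref{th-mono}, for pseudoeffective classes $\alpha_j$ the decreasing limit
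\[
\langle\alpha_1\cdots\alpha_r\rangle_V:=\lim_{\epsilon\to0}\{\langle T_{\alpha_1,\epsilon}\wedge\dots\wedge T_{\alpha_r,\epsilon}\dw[V]\rangle\}
\]
exists. For the same reason, it is enough to prove inequalities such as (\ref{eq-main}) for finite partial sums.

The following result is the core of the paper.

\begin{theorem}\label{th-pair}
Let $(S_j,S'_j)$, $1\le j\le p$, be pairs, with gaps $d_j(\cdot)$, where $p\le m$. For $1\le q\le p$, let $\cW_q$ be a finite set of subvarieties of codimension $q$ in $W$, each of which is isolated for the first $q$ pairs. Then
\begin{multline*}
\{\langle S'_1\wedge\dots\wedge S'_p\dw[W]\rangle\}-\{\langle S_1\wedge\dots\wedge S_p\dw[W]\rangle\}\\
\ge\sum_{q=1}^p\sum_{V\in\cW_q}\mult_V(W)\,d_1(V)\cdots d_q(V)\,\{\langle S'_{q+1}\wedge\dots\wedge S'_p\dw[V]\rangle\}.
\end{multline*}
\end{theorem}

\begin{proof}
Write $S_j=\theta_j+\ddc\varphi_j$ and $S'_j=\theta_j+\ddc\varphi'_j$. We discard the $V\in\cW_q$ with $d_1(V)\cdots d_q(V)=0$. For each remaining $V$, fix a function $g_V$ with analytic singularities whose type is the ideal of $V$. Choose $A>0$ so that all the $g_V$ are $A\omega$-psh. For $V\in\cW_q$ and $j\le q$, put
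\begin{equation}\label{eq-aux}
\psi_{j,V}:=\max\big(\varphi_j,\ \varphi'_j+d_j(V)\,g_V\big).
\end{equation}
This function is $(\theta_j+d_j(V)A\omega)$-psh and has analytic singularities. Take a model $f:Y\to X$ on which the ideals of all the $\varphi_j,\varphi'_j,g_V,\psi_{j,V}$ are principal. With the notation of (\ref{eq-decomp}), put
\[
\beta_j:=\{\widehat S_j\},\qquad\beta'_j:=\{\widehat S'_j\},\qquad F_j:=D_{S_j}-D_{S'_j}\ge0.
\]
Then $\beta'_j-\beta_j=\{F_j\}$. For a divisor $D$ on $Y$, let $D^V$ denote its part formed by the components with centre exactly $V$.

\medskip\noindent\textbf{Step 1.} We reduce the problem to the estimate of one number for each $V$. Products of currents with bounded potentials put no mass on proper analytic subsets of $Y$. Hence
\[
\langle S_1\wedge\dots\wedge S_p\dw[W]\rangle=f_*(\widehat S_1\wedge\dots\wedge\widehat S_p),
\]
and likewise for the $S'_j$. By telescoping, the difference of classes to be estimated is the class of the closed positive current
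\[
\Theta:=\sum_{j=1}^pf_*\big(\widehat S_1\wedge\dots\wedge\widehat S_{j-1}\wedge\widehat S'_{j+1}\wedge\dots\wedge\widehat S'_p\wedge[F_j]\big).
\]
For $V\in\cW_q$, consider
\[
R_V:=\sum_{j=1}^q\widehat S_1\wedge\dots\wedge\widehat S_{j-1}\wedge\widehat S'_{j+1}\wedge\dots\wedge\widehat S'_q\wedge[F_j^V].
\]
The current $f_*R_V$ is closed, positive, of bi-dimension $(m-q,m-q)$ and supported on $V$. By the support theorem, $f_*R_V=c_V[V]$ for some $c_V\ge0$. Since a prime divisor has only one centre, we have
\[
\Theta\ge\sum_{q=1}^p\sum_{V\in\cW_q}f_*\big(\widehat S'_{q+1}\wedge\dots\wedge\widehat S'_p\wedge R_V\big).
\]
Outside the poles of $S'_{q+1},\dots,S'_p$, the projection formula shows that the term indexed by $V$ equals $c_V\,S'_{q+1}\wedge\dots\wedge S'_p\wedge[V]$. Being positive, this term dominates $c_V\langle S'_{q+1}\wedge\dots\wedge S'_p\dw[V]\rangle$ on $X$. It remains to prove that
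\begin{equation}\label{eq-local}
c_V\ge\mult_V(W)\,d_1(V)\cdots d_q(V).
\end{equation}

\medskip\noindent\textbf{Step 2.} We prove (\ref{eq-local}). Fix $V\in\cW_q$ and write $d_j:=d_j(V)$. For a real divisor $D=D^V$ and $(1,1)$-classes $\xi_1,\dots,\xi_{q-1}$ on $Y$, put
\[
(D;\xi_1,\dots,\xi_{q-1}):=\int_Y\{D\}\wedge\xi_1\wedge\dots\wedge\xi_{q-1}\wedge f^*\omega^{m-q}.
\]
This number is non-negative if $D$ is effective and the $\xi_i$ are nef.

Let $N$ be the span of $f^*\{\omega\}$ and of the classes of the prime divisors whose centre does not contain $V$. We claim that $(D;\xi_1,\dots,\xi_{q-1})$ depends only on the $\xi_i$ modulo $N$. Indeed, $f^*\omega^{m-q+1}$ vanishes on $D$ because $\dim V=m-q$. Moreover, if $c(E)\not\supset V$, then $\{D\}\wedge\{E\}$ is the class of a cycle which $f$ maps into $V\cap c(E)$. This set has dimension less than $m-q$, so $f^*\omega^{m-q}$ vanishes on the cycle.

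Let $G$ be the divisor on $Y$ defined by the ideal of $V$. For $j\le q$, let $H_j:=\min(F_j,d_jG)$, the minimum being taken coefficientwise. The divisor attached to $\psi_{j,V}$ by (\ref{eq-decomp}) is $D_{S'_j}+H_j$. Applying (\ref{eq-decomp}) to $g_V$ and to $\psi_{j,V}$, we see that the classes
\[
\gamma:=Af^*\{\omega\}-\{G\},\qquad\gamma_j:=\beta'_j+d_jAf^*\{\omega\}-\{H_j\}
\]
contain closed positive currents with bounded potentials. So they are nef, as are $\beta_j$ and $\beta'_j$.

Since $V$ is isolated, every component of $F_j$ whose centre contains $V$ has centre $V$. The same is then true of $H_j\le F_j$. Therefore
\begin{equation}\label{eq-cong}
\beta_j\equiv\beta'_j-\{F_j^V\},\qquad\gamma_j\equiv\beta'_j-\{H_j^V\}\pmod N.
\end{equation}
For a $q$-tuple $K=(K_1,\dots,K_q)$ of divisors, define
\[
\Lambda(K):=\int_Y\Big(\bigwedge_{j=1}^q\beta'_j-\bigwedge_{j=1}^q\big(\beta'_j-\{K_j\}\big)\Big)\wedge f^*\omega^{m-q}.
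\]
Telescoping and using (\ref{eq-cong}), we get three identities:
\begin{align*}
\Lambda(F^V)&=\sum_{j=1}^q(F_j^V;\beta_1,\dots,\beta_{j-1},\beta'_{j+1},\dots,\beta'_q)=c_V\int_V\omega^{m-q},\\
\Lambda(F^V)-\Lambda(H^V)&=\sum_{j=1}^q(F_j^V-H_j^V;\beta_1,\dots,\beta_{j-1},\gamma_{j+1},\dots,\gamma_q),\\
\Lambda(H^V)&=\sum_{j=1}^q(H_j^V;\gamma_1,\dots,\gamma_{j-1},\beta'_{j+1},\dots,\beta'_q).
\end{align*}
All the summands are non-negative. By definition of the gap, the coefficient of a Rees divisor $E_i$ in $H_j$ is exactly $d_jb_i$. Keeping only the term $j=q$ in the last identity, we obtain
\begin{equation}\label{eq-Rees}
c_V\int_V\omega^{m-q}\ge d_q\sum_ib_i\,(E_i;\gamma_1,\dots,\gamma_{q-1}).
\end{equation}

Now observe that
\[
\gamma_j-d_j\gamma=\beta'_j+\{d_jG-H_j\},
\]
where $\beta'_j$ is nef and $d_jG-H_j$ is an effective divisor not containing $E_i$. This divisor therefore cuts out an effective cycle on $E_i$. As all the other factors are nef, replacing the $\gamma_j$ by $d_j\gamma$ one at a time can only decrease the intersection number:
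\[
(E_i;\gamma_1,\dots,\gamma_{q-1})\ge d_1\cdots d_{q-1}\,(E_i;\gamma,\dots,\gamma).
\]
Finally, since $\gamma\equiv-\{G\}$ modulo $N$,
\[
\sum_ib_i\,(E_i;\gamma,\dots,\gamma)=\sum_ib_i\,(E_i;-\{G\},\dots,-\{G\})=\mult_V(W)\int_V\omega^{m-q}.
\]
The last equality, computed on the normalized blow-up of $W$ along $V$, is the classical formula for the multiplicity as the leading coefficient of the Segre class \cite[Section 4.3]{Fu}. Inserting these two facts in (\ref{eq-Rees}) gives (\ref{eq-local}).
\end{proof}

Theorem \ref{th-main} is the case $T_1=\dots=T_p$ of the next result.

\begin{theorem}\label{th-mixed}
Let $1\le p\le m$. For $1\le j\le p$, let $T_j$ be a closed positive $(1,1)$-current with class $\alpha_j$ and with $\nu(T_j,W)=0$. Put $\cC_q:=\bigcap_{j\le q}\cC_q(T_j,W)$. Then
\[
\sum_{q=1}^p\sum_{V\in\cC_q}\mult_V(W)\prod_{j=1}^q\delta(T_j,V)\,\langle\alpha_{q+1}\cdots\alpha_p\rangle_V
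\le\langle\alpha_1\cdots\alpha_p\rangle_W-\{\langle T_1\wedge\dots\wedge T_p\dw[W]\rangle\}.
\]
\end{theorem}

\begin{proof}
Fix finite sets $\cW_q\subset\cC_q$ and $\eta>0$. For each $j$, apply Lemma \ref{le-approx} to $T_j$ and to $\bigcup_{q\ge j}\cW_q$. We obtain a pair $(S_j,S'_j)$ in $\alpha_j+\eta\{\omega\}$. By property (a) and Theorem \ref{th-mono},
\begin{align*}
\{\langle S_1\wedge\dots\wedge S_p\dw[W]\rangle\}&\ge\{\langle T_1\wedge\dots\wedge T_p\dw[W]\rangle\},\\
\{\langle S'_1\wedge\dots\wedge S'_p\dw[W]\rangle\}&\le\{\langle T_{\alpha_1,\eta}\wedge\dots\wedge T_{\alpha_p,\eta}\dw[W]\rangle\},\\
\{\langle S'_{q+1}\wedge\dots\wedge S'_p\dw[V]\rangle\}&\ge\langle\alpha_{q+1}\cdots\alpha_p\rangle_V.
\end{align*}
By property (b), Theorem \ref{th-pair} applies, and $d_j(V)\ge(\delta(T_j,V)-\eta)_+$. Letting $\eta\to0$ gives the desired inequality for the partial sum over the $\cW_q$, which suffices.
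\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-nef}]
If $\alpha$ is nef, then $T_{\alpha,\epsilon}$ has bounded potentials. Thus $\nu_W(\alpha,E)=0$ and $\langle\alpha^r\rangle_V=\alpha^r\wedge\{V\}$. Every proper subvariety of $W$ is the centre of its Rees divisors. So Lemma \ref{le-basic} gives $\cC_q(T,W)=\cV_q(T,W)$ and $\delta(T,V)\ge\nu(T,V)$. We conclude by Theorem \ref{th-main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-X}]
For $W=X$, Lemma \ref{le-basic}(iii) gives $\delta(T,V)=\nu(T,V)-\nu(\alpha,V)$. This settles the case of $\cC_p(T,X)$. In the two other cases, consider a $V$ whose term is non-zero. It is an excess centre, and it is enough to check that it is a maximal one.

If $V\in\cV_p(T,X)$, this follows from Lemma \ref{le-basic}(ii). If $p\le2$, a centre strictly containing $V$ is a prime divisor $D$ of $X$. The only divisor over $X$ with centre $D$ is $D$ itself, and $\nu(T,D)=\nu(\alpha,D)$ by the maximality of $V$.
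\end{proof}

\section{Big classes}\label{sec-big}

In this section $W=X$. If $\alpha$ is big, the limits defining $\nu_X(\alpha,E)$ and $\langle\alpha^r\rangle$ are the corresponding quantities for a current with minimal singularities in $\alpha$ itself, see \cite{Bou,BEGZ}.

Given a smooth closed form $\theta$ and a $\theta$-psh function $u$, we write
\[
\theta_u:=\theta+\ddc u,\qquad\mu_r(u):=\int_X\langle\theta_u^r\rangle\wedge\omega^{n-r}.
\]
The next lemma compares losses of mass in different degrees. Its proof is a variant of the usual proof of the comparison principle.

\begin{lemma}\label{le-degree}
Let $u,v$ be $\theta$-psh functions with $\theta_v\ge b\,\omega$, where $b\ge0$, and let $w:=\max(u,v)$. Then, for $1\le q<p\le n$,
\[
\mu_p(w)-\mu_p(u)\ge b^{p-q}\big(\mu_q(w)-\mu_q(u)\big).
\]
\end{lemma}

\begin{proof}
The functions $w_k:=\max(u,v-k)$ have the singularity type of $w$. By Theorem \ref{th-mono},
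\[
\mu_p(w)=\int_X\langle\theta_{w_k}^{p-q}\wedge\theta_{w_{k+1}}^q\rangle\wedge\omega^{n-p}.
\]
The sets $A_k:=\{u>v-k\}$ and $B_k:=\{u<v-k\}$ are disjoint and plurifine open. We have $w_k=w_{k+1}=u$ on $A_k$, and $w_k=v-k$ on $B_k$. Non-pluripolar products are multilinear and local in the plurifine topology \cite[Proposition 1.4]{BEGZ}. Hence
\[
\mu_p(w)\ge\int_{A_k}\langle\theta_u^p\rangle\wedge\omega^{n-p}+b^{p-q}\int_{B_k}\langle\theta_{w_{k+1}}^q\rangle\wedge\omega^{n-q}.
\]
Up to a pluripolar set, $X\setminus B_k$ is contained in $A_{k+1}$, where $w_{k+1}=u$. So the last integral is at least $\mu_q(w)-\mu_q(u)$. As $k\to\infty$, the sets $A_k$ increase to the complement of a pluripolar set, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-big}]
Choose $a>0$ such that $\alpha-a\{\omega\}$ is big for all $\alpha\in\mathscr K$. Choose $L>0$ bounding the Lelong numbers of all closed positive currents with class in $\mathscr K$. Write $T=\theta+\ddc\varphi_T$. By Theorem \ref{th-Dem}, there is a function $\rho$ with analytic singularities such that $\theta_\rho\ge a\omega$. Put $r:=p-q\ge1$. The optimality of the exponents is shown in Example \ref{ex-sharp}.

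\medskip\noindent\textbf{Step 1.} We prove (\ref{eq-big2}). Its first inequality follows from Corollary \ref{cor-X}. Let $\varphi_{\min}$ be a $\theta$-psh function with minimal singularities, and put $M:=\mu_q(\varphi_{\min})$. This number is positive, and it is bounded for $\alpha\in\mathscr K$. For $0\le t\le1$, the function $v:=(1-t)\varphi_{\min}+t\rho$ satisfies
\[
\theta_v\ge ta\,\omega,\qquad\mu_q(v)\ge(1-t)^qM\ge M-qtM.
\]
Lemma \ref{le-degree} with $u=\varphi_T$, together with Theorem \ref{th-mono}, gives $\ell_p\ge(ta)^r(\ell_q-qtM)$. Since $\ell_q\le M$, we may take $t=\ell_q/(2qM)$. We obtain
\[
\ell_p\ge\frac12\Big(\frac a{2qM}\Big)^r\ell_q^{\,r+1}.
\]

\medskip\noindent\textbf{Step 2.} We prove (\ref{eq-big1}). Fix a finite set $\cW\subset\cC_q(T,X)$ and $\eta>0$. Let $\varphi\le\varphi'$ be the potentials of the pair given by Lemma \ref{le-approx}. In this step, the masses $\mu_p,\mu_q$ are taken with respect to $\theta+\eta\omega$.

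By property (a), we have $d(V)\le\nu(T,V)\le L$, and we may assume that $\rho\le\varphi'$. For $j\ge0$, put
\[
t_j:=2^{-j},\qquad v_j:=(1-t_j)\varphi'+t_j\rho,\qquad u_j:=\max(\varphi,v_j),
\]
and let $u_{-1}:=\varphi$. The $v_j$ increase with $j$, so $u_j=\max(u_{j-1},v_j)$. Moreover $\theta+\eta\omega+\ddc v_j\ge t_ja\,\omega$ and $\varphi\le u_j\le\varphi'$.

Put $x_j:=\mu_q(u_j)-\mu_q(\varphi)\ge0$. Applying Lemma \ref{le-degree} to $u_{j-1},v_j$ and summing by parts, we get, for every $J$,
\begin{equation}\label{eq-dyadic}
\mu_p(\varphi')-\mu_p(\varphi)\ge a^r\sum_{j=0}^Jt_j^r(x_j-x_{j-1})\ge\frac{a^r}2\sum_{j=0}^Jt_j^rx_j.
\end{equation}
The functions $\varphi\le u_j$ define a pair. Every $V\in\cW$ is isolated for it, because $u_j\le\varphi'$. Its gap along $V$ is at least $d(V)-t_jL$, because $\nu(u_j,V)\le\nu(\varphi',V)+t_jL$. By Theorem \ref{th-pair} in degree $q$,
\[
x_j\ge\sum_{V\in\cW}\big(d(V)-t_jL\big)_+^q\vol(V).
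\]
For each $V$ with $d(V)>0$, there is a $j\ge1$ with $d(V)/(4L)<t_j\le d(V)/(2L)$. Keeping this one index for $V$ in (\ref{eq-dyadic}), with $J$ large, we find
\[
\mu_p(\varphi')-\mu_p(\varphi)\ge\frac1{2^{q+1}}\Big(\frac a{4L}\Big)^r\sum_{V\in\cW}d(V)^p\vol(V).
\]
The left-hand side is at most $\|\{\langle T_{\alpha,\eta}^p\rangle\}\|-\|\{\langle T^p\rangle\}\|$, which tends to $\ell_p$ as $\eta\to0$. Since $d(V)\ge(\delta(T,V)-\eta)_+$ and $\cW$ is arbitrary, (\ref{eq-big1}) follows.
\end{proof}

We end with the examples announced in the introduction.

\begin{example}\label{ex-sharp}
(a) Let $X=W=\PP^n$ and $T=\frac12\ddc\log(|z_1|^2+\dots+|z_q|^2)$. The only component is a linear subspace $V$ of codimension $q$, with $\delta(T,V)=1$. We have $\langle T^p\rangle=0$ for $p\ge q$. So (\ref{eq-main}) is an equality for all $p\ge q$.

(b) Let $1\le q<n$, and let $\sigma:X\to\PP^n$ be the blow-up of $Z:=\{z_q=\dots=z_n=0\}$, which has dimension $q-1$. Let $D$ be the exceptional divisor and $h$ the pull-back of the hyperplane class. For $c\ge0$, the class $\alpha:=h+c\{D\}$ is big, and it is nef when $c=0$. Every closed positive current $T\in\alpha$ equals $\sigma^*\sigma_*T+c[D]$. So $c[D]+\sigma^*\omega_{\rm FS}$ has minimal singularities in $\alpha$.

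Consider the following forms $P$ of degree $k$:
\[
z_i^k-z_0^k\quad(1\le i<q),\qquad z_i^k\ \text{ and }\ z_iz_0^{k-1}\quad(q\le i\le n).
\]
They define a reduced set of $k^{q-1}$ points $x\in Z$. Put
\[
T_k:=c[D]+\frac1{2k}\,\sigma^*\ddc\log\sum|P|^2\in\alpha.
\]
The maximal ideal of $x$ pulls back to the ideal of the fibre $V_x:=\sigma^{-1}(x)$, which has codimension $q$. So the components of $T_k$ are the $V_x$, with $\nu(\alpha,V_x)=c$ and $\nu(T_k,V_x)=c+1/k$.

Let $f$ be the blow-up of these fibres, with exceptional divisors $G_x$. They are disjoint, and $f^*h$ is trivial on them. Hence
\[
\langle\alpha^p\rangle-\{\langle T_k^p\rangle\}=f_*\Big(f^*h^p-\Big(f^*h-\frac1k\sum_x\{G_x\}\Big)^p\Big)=k^{-p}\sum_x(-1)^{p-1}f_*\big(\{G_x\}^p\big).
\]
For $p=q$, this is $k^{-q}\sum_x\{V_x\}$. So (\ref{eq-X}) is an equality for every $c\ge0$.

A connected group of automorphisms of $X$ permutes the fibres over $Z$ transitively. So $\vol(V_x)$ and $f_*(\{G_x\}^p)$ depend neither on $x$ nor on $k$. For $p>q$, it follows that $\ell_p$ is a constant multiple of $k^{q-1-p}$. The left-hand sides of (\ref{eq-big1}) and (\ref{eq-big2}) are $k^{q-1-p}\vol(V_x)$ and $k^{-1}\vol(V_x)$, respectively. Letting $k\to\infty$ shows that both exponents in Theorem \ref{th-big} are optimal.
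\end{example}

A toric example ruling out a universal constant in estimates along one divisor is given in \cite{Xia}. What we need in addition is that the singular point be isolated in the set $\{\nu(T,\cdot)>\nu(\alpha,\cdot)\}$. For the facts on toric varieties used below, see \cite{CLS}.

\begin{example}\label{ex-counter}
Let $n=p\ge3$. For $y\in\R^n$, put $s:=y_3+\dots+y_n$. For a rational $t\in(0,1)$, let $P_t\subset\R_{\ge0}^n$ be the polytope defined by
\[
|y_1-y_2|\le t,\qquad2y_1-y_2+s\ge1,\qquad2y_2-y_1+s\ge1,\qquad y_1+y_2+s\le2.
\]
It has non-empty interior and volume $O(t)$. With $(e_i)$ the standard basis, it contains $e_3$, $e_1+e_2$ and $2e_3,\dots,2e_n$. On $P_t$ we have $y_1+s\ge1$ and $y_2+s\ge1$.

The inner normals of the displayed inequalities do not depend on $t$, and each has a negative coordinate. So we can refine the fan of $\PP^n$ to a smooth projective fan containing these normals as rays, without subdividing the cone $\R^n_{\ge0}$. Let $X\supset\C^n$ be the corresponding toric manifold. Let $D_t$ be the invariant $\mathbb Q$-divisor whose coefficient at the ray with primitive generator $v$ is $-\min_{y\in P_t}\langle y,v\rangle$. Its polytope is $P_t$, and its support does not meet $\C^n$. The class $\alpha_t:=\{D_t\}$ is big, and
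\[
\|\langle\alpha_t^n\rangle\|=n!\,\mathrm{Leb}(P_t)=O(t).
\]

The minimal multiplicities of $\alpha_t$ are the asymptotic multiplicities of the linear systems $|kD_t|$, see \cite[Section 5]{Bou}. These systems are spanned by the monomials with exponents in $kP_t$. So, for $x\in\C^n$,
\[
\nu(\alpha_t,x)=\min_{y\in P_t}\sum_{i:\,x_i=0}y_i.
\]
This equals $1$ at every point of the $z_1$-axis and of the $z_2$-axis, including the origin.

The exponents of $z_1z_2,z_3^2,\dots,z_n^2$ lie in $P_t$. Therefore
\[
\tfrac12\ddc\log\big(|z_1z_2|^2+|z_3|^4+\dots+|z_n|^4\big)
\]
extends to a closed positive current $T_t\in\alpha_t$. Its Lelong number is $2$ at the origin, $1$ at the other points of these two axes, and $0$ elsewhere in $\C^n$. Thus $\nu(T_t,\cdot)=\nu(\alpha_t,\cdot)$ on $\C^n\setminus\{0\}$, and the origin is maximal for the property $\nu(T_t,V)>\nu(\alpha_t,V)$. However,
\[
\big(\nu(T_t,0)-\nu(\alpha_t,0)\big)^n=1,\qquad\text{whereas}\qquad\big\|\langle\alpha_t^n\rangle-\{\langle T_t^n\rangle\}\big\|=O(t).
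\]
So the last assertion of Corollary \ref{cor-X} fails for $p\ge3$, with any constant independent of the class.

This is consistent with Theorem \ref{th-main}. The weighted blow-up of the $z_1$-axis, with weight $2$ on $z_2$ and weight $1$ on $z_3,\dots,z_n$, gives a divisor $E$ with $\nu_X(T_t,E)=2$ and $\nu_X(\alpha_t,E)=1$. So this axis is an excess centre, although ordinary Lelong numbers do not detect it, and the origin is not a component.
\end{example}

\end{document}
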